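\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\BB}{\mathcal{B}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{On the $L^p$-improving property of self-affine and friendly measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A measure is $L^p$-improving if convolution with it maps $L^2$ into $L^q$ for some $q>2$. We prove that a self-affine measure on $\R^d$ is $L^p$-improving if and only if it is not carried by a hyperplane. Nothing is assumed about separation or about the group generated by the linear parts. For doubling measures we settle a scale-invariant form of Stein's problem of characterizing $L^p$-improvement by size. In particular, friendly measures are locally $L^p$-improving. These results follow from a single criterion, an affine-invariant version of the uniform perfectness condition of Rossi and Shmerkin.
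\end{abstract}

\maketitle

\section{Introduction}

Let $\mu$ be a compactly supported probability measure on $\R^d$. It is called \emph{$L^p$-improving} if $f\mapsto\mu*f$ is bounded from $L^2$ to $L^q$ for some $q>2$. In 1976, Stein \cite{St} asked for a description of these measures in terms of their size. Power decay of $\widehat\mu$ is sufficient, and it accounts for smooth measures on analytic manifolds that do not lie in a hyperplane; see Ricci and Stein \cite{RiSt}. It is not necessary, since Oberlin \cite{Ob1} and Christ \cite{Ch} showed that the classical Cantor measures are $L^p$-improving. See \cite{DHR} for further examples and \cite{Fr} for a recent account of obstructions.

Our main concern is the case of \emph{self-affine measures}. These are the solutions of $\nu=\sum_i p_i\,\psi_i\nu$, where the $\psi_i$ are finitely many invertible affine contractions and $(p_i)$ is a positive probability vector. Hare \cite{Ha} determined which equicontractive self-similar measures are $L^p$-improving, and treated certain self-affine ones. Li and Sahlsten \cite{LS} proved power Fourier decay, and hence $L^p$-improvement, when the linear parts generate an irreducible group with connected, $\R$-split Zariski closure. Many self-affine measures have no Fourier decay at all (see \cite{FY}), and to our knowledge the general case has remained open.

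More is known about a weaker property, called flattening, in which a small power of the scale may be lost. Rossi and Shmerkin \cite{RS} proved that convolution with a uniformly perfect measure on the line raises $L^q$ dimensions. Khalil \cite{Kh} obtained flattening in $\R^d$ for measures that do not concentrate near hyperplanes inside small balls. That hypothesis fails on curves, where flattening was proved by Algom and Khalil \cite{AK} for self-similar measures and by Algom and Orponen \cite{AO} for uniformly perfect measures on strictly convex planar graphs.

There is one evident obstruction. Write $\theta=1/2-1/q$. For a convex body $K$ we have $\mu*\mathbf 1_{K-K}\ge\mu(K)$ on $K$, and $|K-K|\le C_d|K|$. Hence, as observed by Oberlin (see \cite{Ob2}),
\begin{equation}\label{eq:oberlin}
\|\mu*f\|_q\le A\|f\|_2\ \text{ for all } f\quad\Longrightarrow\quad \mu(K)\le C_dA|K|^{\theta}.
\end{equation}
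In particular an $L^p$-improving measure gives no mass to hyperplanes. The size condition in \eqref{eq:oberlin} is not sufficient, even for doubling measures on the line. The measure in the introduction of \cite{RS}, whose binary digits are frozen along ever longer blocks, satisfies it, but is not $L^p$-improving by Corollary \ref{cor:dim} below. One needs a condition at every scale. On the other hand, we cannot ask small pieces of the measure to be round. The Cantor measure lifted to a parabola is self-affine \cite{FK}, and its small pieces are nearly flat, in a direction that changes from point to point.

Informally, we ask that every piece be spread out in every direction, relative to its own width in that direction. Let $Z$ be a bounded random vector in $\R^d$, defined on a probability space $(\Omega,\PP)$. Let $\QQ_0=\{\Omega\},\QQ_1,\QQ_2,\dots$ be finite partitions of $\Omega$ into sets of positive probability, each refining the previous one. The \emph{width} of $Q\subset\Omega$ in direction $\xi\in\R^d$ is
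\[
\|\xi\|_Q=\sup_{\omega,\omega'\in Q}|\xi\cdot(Z(\omega)-Z(\omega'))|.
\]
Given $0<\kappa\le1/4$, we call $\mu$ \emph{$\kappa$-affinely perfect} if it is the law of such a $Z$, and:
\begin{itemize}
\item[(P1)] $\|\cdot\|_\Omega$ is a norm, and $\max_{Q\in\QQ_n}\diam Z(Q)\to0$ as $n\to\infty$;
\item[(P2)] $\Var(\xi\cdot Z\mid Q')\ge\kappa\|\xi\|_Q^2$ whenever $\xi\in\R^d$, $Q\in\QQ_n$, $Q'\in\QQ_{n+1}$ and $Q'\subset Q$.
\end{itemize}
These conditions are invariant under invertible affine maps, and the sets $Z(Q)$ may overlap arbitrarily. Let $V(\mu)$ be the volume of the convex hull of $\spt\mu$.

\begin{theorem}\label{thm:main}
There are $c_d,C_d>0$ with the following property. If $\mu$ is $\kappa$-affinely perfect, $\theta=c_d\kappa/\log(1/\kappa)$ and $1/q=1/2-\theta$, then
\[
\|\mu*f\|_q\le C_d\,\kappa^{-1/2}\,V(\mu)^{-\theta}\,\|f\|_2\qquad\text{for all }f\in L^2(\R^d).
\]
\end{theorem}

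This yields a complete answer for self-affine measures.

\begin{theorem}\label{thm:affine}
A self-affine measure on $\R^d$ is $L^p$-improving if and only if it is not carried by an affine hyperplane. The same equivalence holds for the image of a self-affine measure on $\R^k$ under any polynomial map $\R^k\to\R^d$.
\end{theorem}

The Bernoulli weights may be replaced by a Gibbs measure; see Proposition \ref{prop:affine}.

For the second application, all balls $B$ are open and centred on $\spt\mu$, and $\mu_B$ denotes the normalized restriction of $\mu$ to $B$. Recall that $\mu$ is \emph{doubling} if $\mu(2B)\le C\mu(B)$ for all $B$. Following Kleinbock, Lindenstrauss and Weiss \cite{KLW}, it is \emph{decaying} if there are $C,\alpha>0$ such that
\begin{equation}\label{eq:decaying}
\mu_B\Big\{x:|\ell(x)|<\varepsilon\sup_{B\cap\spt\mu}|\ell|\Big\}\le C\varepsilon^\alpha
\end{equation}
for all $B$, all affine functions $\ell$ and all $\varepsilon>0$. A measure is \emph{friendly} if almost every point has a neighbourhood in which it is doubling, decaying and null on hyperplanes. We show that for doubling measures the necessary condition \eqref{eq:oberlin} becomes sufficient when it is imposed on all balls.

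\begin{theorem}\label{thm:doubling}
Let $\mu$ be a compactly supported doubling measure on $\R^d$ that gives no mass to hyperplanes. The following are equivalent.
\begin{enumerate}
\item There are $C,\alpha>0$ such that $\mu_B(K)\le C(|K|/V(\mu_B))^\alpha$ for all balls $B$ and all convex bodies $K$.
\item The measure $\mu$ is decaying.
\item There are $C>0$ and $q>2$ such that $\|\mu_B*f\|_q\le CV(\mu_B)^{1/q-1/2}\|f\|_2$ for all balls $B$ and all $f\in L^2$.
\end{enumerate}
Furthermore, if $\mu$ is any friendly measure, then $\mu_B$ is $L^p$-improving for all small enough balls $B$ centred at $\mu$-almost any point.
\end{theorem}

Friendly measures include the absolutely friendly measures of \cite{KLW}, such as Ahlfors regular measures on the line, and their lifts to non-degenerate manifolds \cite[Theorem 2.1]{KLW}. Since $L^p$-improvement implies flattening (Corollary \ref{cor:dim}), Theorem \ref{thm:doubling} gives a common framework for the settings of \cite{Kh} and \cite{AO}, as asked for in \cite{AO}. The conclusion is stronger, but we need doubling, which those papers do not. We make no claim that our exponent is sharp, and Stein's problem for arbitrary measures remains open.

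Our hypothesis is modelled on that of \cite{RS}, where a uniformly perfect measure loses a fixed factor at each place and scale where it would have to behave like a point mass, and these losses compound. There the relevant scales are supplied by Shmerkin's inverse theorem \cite{Sh}, at the cost of a small power of the scale. We cannot afford this cost; in our proof a similar loss arises on the Fourier side. It is then set against a Littlewood--Paley constant that tends to $1$ as $q\to2$, a device due to Christ \cite{Ch}. Expressing cancellation through positive majorants follows Dolgopyat \cite{Do}; see also \cite{DJ}.

The main difficulty is that no single frequency decomposition fits the shapes of all the pieces of $\mu$. We construct one for each nested chain of pieces, and superimpose the decompositions of $2d$ random chains. At a given frequency the result fits, on average, half of the measure. To make a gain on half of the measure count, we prove a stronger, weighted inequality, and sample the chains according to the weight.

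Section \ref{sec:prelim} constructs the frequency decompositions. Section \ref{sec:proof} derives Theorem \ref{thm:main} from its weighted form and discusses repeated convolutions. Theorems \ref{thm:affine} and \ref{thm:doubling} are proved in Section \ref{sec:classes}, and Section \ref{sec:apps} contains applications to sumsets and spectra.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and convexity}

We write $e(s)=e^{2\pi is}$. A function has \emph{spectrum} in $E$ if its Fourier transform vanishes almost everywhere outside $E$. Let $\BB$ be the space of $L^2$ functions with bounded spectrum; such functions are bounded and continuous. For $f\in L^2$ and a Borel set $\tau$, we define $f_\tau$ by $\widehat{f_\tau}=\mathbf 1_\tau\widehat f$. Symmetric sets are symmetric about the origin, and constants $c_d,C_d$ depend only on $d$.

Let $E\subset\R^d$ be compact, symmetric and spanning, and choose $y_1,\dots,y_d\in E$ to maximize $|\det(y_1,\dots,y_d)|$. By Cramer's rule,
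\begin{equation}\label{eq:auerbach}
E\subset\{t_1y_1+\dots+t_dy_d:|t_i|\le1\}.
\end{equation}
In particular, for each symmetric convex body $K$ there is a symmetric parallelepiped $P$ with $K\subset P\subset dK$. We need two more consequences of \eqref{eq:auerbach}.

\begin{lemma}\label{lem:norms}
Given norms $N_0,\dots,N_k$ on $\R^d$, with $k\ge d$, the inequality $N_j\le d\max_{i\ne j}N_i$ holds on all of $\R^d$ for all but at most $d$ indices $j$.
\end{lemma}

\begin{proof}
Let $E_i$ be the dual unit ball of $N_i$, and apply \eqref{eq:auerbach} to $\bigcup_iE_i$. There is a set $I$ of at most $d$ indices with $y_1,\dots,y_d\in\bigcup_{i\in I}E_i$. For $j\notin I$ we get $N_j(\xi)\le\sum_l|y_l\cdot\xi|\le d\max_{i\in I}N_i(\xi)$.
\end{proof}

\begin{lemma}\label{lem:constant}
Let $h\in L^2$ have spectrum in a bounded set $E$. There is $h^*\ge0$ with $\|h^*\|_2\le C_d\|h\|_2$ such that
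\[
|h(x+y)-h(x)|\le\rho\,h^*(x)\qquad\text{whenever }\sup_{\zeta\in E}|\zeta\cdot y|\le\rho\le1 .
\]
\end{lemma}

\begin{proof}
We may assume that $E$ is compact, symmetric and spanning. By \eqref{eq:auerbach} and a linear change of variables, we may also assume that $E$ contains the standard basis and lies in $[-1,1]^d$. Then $|y|_\infty\le\rho$. Fix a Schwartz function $\varphi$ with $\widehat\varphi=1$ on $[-1,1]^d$, so that $h=h*\varphi$. Take $h^*=|h|*\varphi^*$, where $\varphi^*(x)=\sup_{|u|_\infty\le1}\sum_i|\partial_i\varphi(x+u)|$ is integrable.
\end{proof}

\subsection{Decoupling}

A finite family $\TT$ of disjoint Borel sets is \emph{$C$-decoupling} if
\[
\Big\|\sum_{\tau\in\TT}F_\tau\Big\|_4^2\le C\sum_{\tau\in\TT}\|F_\tau\|_4^2
\]
whenever each $F_\tau\in\BB$ has spectrum in $\tau$. The following rules are standard.
\begin{itemize}
\item[(D1)] Any $m$ disjoint sets are $m$-decoupling. Shrinking the sets does not increase the constant. If each member of a $C$-decoupling family is split into a $C'$-decoupling family, the result is $CC'$-decoupling.
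\item[(D2)] The preimages of a $C$-decoupling family under a linear projection of $\R^d$ onto a hyperplane are $C$-decoupling.
\item[(D3)] Let $K_1\subset\dots\subset K_{J-1}$ be symmetric convex bodies. If $\tau_j\subset K_j$ and $\tau_{j+1}\cap3K_j=\varnothing$ for $j<J$, then $\{\tau_1,\dots,\tau_J\}$ is $4$-decoupling.
\end{itemize}
Rule (D1) is immediate. For (D2), choose coordinates in which the preimages are $\tau\times\R$, apply the hypothesis for each fixed $x_d$, and use Minkowski's inequality in $L^2(dx_d)$. For (D3), let $F\in\BB$ have spectrum in $K_j$ and $G\in\BB$ in $\tau_{j+1}$. Then $|F|^2F$ has spectrum in $3K_j$, so it is orthogonal to $G$. With $a=\|F\|_4$ and $b=\|G\|_4$, expanding gives
\[
\|F+G\|_4^4\le a^4+6a^2b^2+4ab^3+b^4\le(a^2+4b^2)^2,
\]
and (D3) follows by induction.

\subsection{A Whitney decomposition for a chain of norms}

The unit balls in the next proposition may grow at unrelated rates in different directions, and their axes may turn.

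\begin{proposition}\label{prop:whitney}
For each $d$ there is $m=m(d)$ such that the following holds. Let $0<\eta\le1/2$, and let $N_0\ge N_1\ge\dots\ge N_L$ be norms on $\R^d$. Then there is a finite partition $\TT$ of $\R^d$ such that:
\begin{itemize}
\item[(W1)] each cell is an intersection of at most $m$ open or closed half-spaces;
\item[(W2)] $\TT$ is $\eta^{-m}$-decoupling;
\item[(W3)] for every $n$, each cell that meets $\{N_n\le1\}$ has $N_n$-diameter at most $\eta$.
\end{itemize}
\end{proposition}

\begin{proof}
We use induction on $d$, the case $d=0$ being trivial. The balls $K_n=\{N_n\le1\}$ increase with $n$. Put $n_0=L$, and let $n_{j+1}$ be the largest $n<n_j$ with $4dK_n\subset K_{n_j}$. If there is no such $n$, stop and put $J=j$, $n_{J+1}=-1$. Choose symmetric parallelepipeds $P_j$ with $K_{n_j}\subset P_j\subset dK_{n_j}$, and let $P_{J+1}=\varnothing$. Then $4P_{j+1}\subset P_j$.

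The shells
\[
S_{-1}=\R^d\setminus P_0,\qquad S_j=P_j\setminus P_{j+1}\quad(0\le j\le J)
\]
partition $\R^d$. By (D3), the shells whose indices have a given parity are $4$-decoupling, so the family of all shells is $8$-decoupling. Split each shell into at most $2d$ pieces, each an intersection of at most $4d$ half-spaces. The pieces of $S_{-1}$ meet no $K_n$ and need no further splitting.

Fix $j\ge0$ and put $n_*=n_{j+1}+1\le n_j$. Since $4dK_{n_*}\not\subset K_{n_j}$, there is $v$ with $N_{n_*}(v)\le1$ and $N_{n_j}(v)>1/(4d)$. By the Hahn--Banach theorem there is a linear functional $s$ with $s(v)=1$ and $|s|\le4dN_{n_j}$. Let $\pi\xi=\xi-s(\xi)v$ be the corresponding projection onto $\ker s$. For $n_*\le n\le n_j$ we have
\begin{equation}\label{eq:block}
N_n(v)\le1,\qquad N_n(\pi\xi)\le5d\,N_n(\xi).
\end{equation}
Apply the inductive hypothesis on $\ker s$ to the norms $N_n/(5d^2)$, $n_*\le n\le n_j$, with parameter $\eta/(10d^2)$. We obtain a partition $\TT'$ in which, for these $n$, each cell meeting $\{N_n\le5d^2\}$ has $N_n$-diameter at most $\eta/2$.

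Partition $\R$ into intervals of length $\eta/2$. Split the pieces of $S_j$ according to the interval containing $s(\xi)$ and the cell of $\TT'$ containing $\pi\xi$. As $|s|\le4d^2$ on $P_j$, only $O(d^2/\eta)$ intervals occur. Thus (W1) and (W2) follow from (D1) and (D2), if $m(d)$ is large enough.

To check (W3), let $\tau\subset S_j$ be one of the resulting cells. Suppose $n_*\le n\le n_j$ and $\tau$ meets $dK_n$. By \eqref{eq:block}, the cell of $\TT'$ containing $\pi\tau$ meets $\{N_n\le5d^2\}$, and so $\tau$ has $N_n$-diameter at most $\eta/2+\eta/2$. This proves (W3) for these $n$. Since $\tau\subset dK_{n_j}$, it also shows that $\tau$ has $N_{n_j}$-diameter at most $\eta$, which gives (W3) for $n>n_j$. Finally, if $n<n_*$ then $K_n\subset P_{j+1}$ does not meet $\tau$.
\end{proof}

\begin{corollary}\label{cor:lp}
Let $\TT$ be the common refinement of $2d$ partitions of $\R^d$ satisfying {\rm(W1)} and {\rm(W2)}. If $0<\theta<1/4$ and $1/q=1/2-\theta$, then
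\[
\|u\|_q^2\le\eta^{-C_d\theta}\sum_{\tau\in\TT}\|u_\tau\|_q^2\qquad\text{for all }u\in\BB .
\]
\end{corollary}

\begin{proof}
Consider the operator $U\big((F^\tau)_{\tau\in\TT}\big)=\sum_\tau(F^\tau)_\tau$. By Plancherel, it maps $\ell^2(L^2)$ to $L^2$ with norm at most $1$. By (D1), $\TT$ is $\eta^{-2dm}$-decoupling. Each $\mathbf 1_\tau$ is a product of at most $2dm$ half-space multipliers, so by the theorem of M.~Riesz it is an $L^4$ multiplier of norm $O_d(1)$. Hence $U$ maps $\ell^2(L^4)$ to $L^4$ with norm at most $\eta^{-C}$, where $C$ depends only on $d$. By complex interpolation, its norm from $\ell^2(L^q)$ to $L^q$ is at most $\eta^{-4C\theta}$. Now take $F^\tau=u_\tau$.
\end{proof}

\section{Improvement of integrability under convolution}\label{sec:proof}

\subsection{Proof of Theorem \ref{thm:main}}

Fix $Z$ and $(\QQ_n)$ satisfying (P1) and (P2). By induction, all the widths $\|\cdot\|_Q$ are norms. We write $\EE_Q$ for conditional expectation given $Q$. For $g\in L^2(\PP)$, put
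\[
T_gf(x)=\EE\big[g\,f(x-Z)\big].
\]
This is convolution with a finite measure, and $T_1f=\mu*f$. Theorem \ref{thm:main} will follow from a weighted estimate.

\begin{proposition}\label{prop:weighted}
Suppose that the convex hull of $\spt\mu$ contains the unit ball. Let $\theta=c_d\kappa/\log(1/\kappa)$ with $c_d$ small enough, and let $1/q=1/2-\theta$. Then
\[
\|T_gf\|_q\le(32/\kappa)^{1/2}\,\|g\|_{L^2(\PP)}\|f\|_2\qquad\text{for all }g\ge0,\ f\in L^2(\R^d).
\]
\end{proposition}

We first isolate the gain at a single place and scale.

\begin{lemma}\label{lem:gain}
Let $Q\in\QQ_{n+1}$ be contained in $Q^-\in\QQ_n$, and suppose that $\|\xi\|_Q\le1/4<\|\xi\|_{Q^-}$. Then for every real $g\in L^2(\PP)$,
\[
\big|\EE_Q[g\,e(-\xi\cdot Z)]\big|^2\le(1-\kappa)\,\EE_Q[g^2].
\]
\end{lemma}

\begin{proof}
We work conditionally on $Q$. Let $S=\xi\cdot Z$ and let $S'$ be an independent copy. Then $|S-S'|\le1/4$, and $\Var S\ge\kappa/16$ by (P2). Since $|\sin2\pi s|\ge4|s|$ for $|s|\le1/4$,
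\[
|\EE\,e(2S)|^2=1-2\,\EE\sin^2\big(2\pi(S-S')\big)\le1-64\Var S\le1-4\kappa .
\]
Hence for every real $t$,
\[
\EE\cos^2(2\pi S+t)\le\tfrac12\big(1+|\EE\,e(2S)|\big)\le1-\kappa .
\]
As $g$ is real, $|\EE[g\,e(-S)]|=\EE[g\cos(2\pi S+t)]$ for some $t$. The claim follows from Cauchy--Schwarz.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:weighted}]
Let $\Phi$ be a centred Gaussian probability density, and let $A$ be the best constant in
\begin{equation}\label{eq:A}
\|\Phi*T_gf\|_q\le A\|g\|_{L^2(\PP)}\|f\|_2\qquad(g\ge0,\ f\in L^2).
\end{equation}
It is finite by Young's inequality. We will show that $A^2\le32/\kappa$. The proposition then follows from Fatou's lemma, on letting $\Phi$ tend to the Dirac mass.

Fix $g\ge0$ with $\EE g^2=1$, and $f$ with $\|f\|_2=1$ and spectrum in a compact set $E$. By density, such pairs determine $A$. Let $\widetilde\PP=g^2\PP$, a probability measure. Let $\eta\le1/(2d)$ be a parameter to be chosen at the end.

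\medskip
\emph{Step 1: a random frequency decomposition.}
By (P1), there is $L$ such that $\|\xi\|_Q\le1/4$ for all $\xi\in E$ and $Q\in\QQ_L$. For $\omega\in\Omega$, let $Q_n(\omega)$ be the element of $\QQ_n$ containing $\omega$. For $\xi\in E$, let $Q(\omega,\xi)$ be the first of $Q_0(\omega),\dots,Q_L(\omega)$ whose width in direction $\xi$ is at most $1/4$. For fixed $\xi$, the sets $Q(\omega,\xi)$ form a finite partition of $\Omega$, which we denote by $\QQ(\xi)$.

Let $\TT_\omega$ be the partition given by Proposition \ref{prop:whitney} for the norms $4\|\cdot\|_{Q_n(\omega)}$, $0\le n\le L$. We choose it to depend only on $Q_L(\omega)$, so there are finitely many such partitions. Write $\diam_Q$ for diameter in the norm $\|\cdot\|_Q$. By (W3),
\begin{equation}\label{eq:small}
\diam_{Q(\omega,\xi)}\tau\le\eta\qquad\text{whenever }\xi\in E\text{ and }\xi\in\tau\in\TT_\omega .
\end{equation}

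Choose $\omega_1,\dots,\omega_{2d}$ independently with law $\widetilde\PP$, and let $\TT$ be the common refinement of the $\TT_{\omega_i}$. Let $\xi\in E$ lie in the cell $\tau\in\TT$. Call $Q\in\QQ(\xi)$ \emph{good} for $\xi$ if $\diam_Q\tau\le d\eta$, and put
\[
\gamma(\xi)=\sum_{Q\text{ good for }\xi}\widetilde\PP(Q).
\]
Writing $\mathbf E$ for expectation over $\omega_1,\dots,\omega_{2d}$, we claim that
\begin{equation}\label{eq:half}
\mathbf E\,\gamma(\xi)\ge1/2\qquad\text{for every }\xi\in E .
\end{equation}

To see this, let $\omega_0$ be one more independent sample from $\widetilde\PP$, and put $N_i=\|\cdot\|_{Q(\omega_i,\xi)}$ for $0\le i\le2d$. By \eqref{eq:small}, $\tau$ has $N_i$-diameter at most $\eta$ for each $i\ge1$. So $Q(\omega_0,\xi)$ is good whenever $N_0\le d\max_{i\ge1}N_i$. The $N_i$ are independent and identically distributed. By symmetry and Lemma \ref{lem:norms}, this inequality fails with probability at most $d/(2d+1)$, which proves \eqref{eq:half}. (This use of symmetry is familiar from randomized optimization; see \cite{GW}.)

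\medskip
\emph{Step 2: the estimate for one cell.}
Fix a realization of $\TT$. We claim that every $\tau\in\TT$ satisfies
\begin{equation}\label{eq:cell}
\|\Phi*T_gf_\tau\|_q^2\le\int_{\tau\cap E}\Big[A^2\Big(1-\frac{\kappa\gamma(\xi)}2+3C_0\eta\Big)+1\Big]\,|\widehat f(\xi)|^2\,d\xi ,
\end{equation}
where $C_0$ depends only on $d$, provided that $C_0\eta\le1$.

Suppose first that $\tau$ meets $\{\|\xi\|_\Omega\le1/4\}$. By (W3), $\tau\subset\{\|\xi\|_\Omega\le1\}$. Our normalization gives $\|\xi\|_\Omega\ge2|\xi|$, so $|\tau|\le1$. By the Hausdorff--Young and H\"older inequalities,
\[
\|\Phi*T_gf_\tau\|_q\le(\EE g)\,\|f_\tau\|_q\le|\tau|^\theta\|f_\tau\|_2\le\|f_\tau\|_2 ,
\]
and \eqref{eq:cell} holds.

Otherwise, $\|\xi\|_\Omega>1/4$ throughout $\tau$. We will show that for every $\xi\in\tau\cap E$,
\begin{equation}\label{eq:onexi}
\|\Phi*T_gf_\tau\|_q\le A\Big(1-\frac{\kappa\gamma(\xi)}2+C_0\eta\Big)\|f_\tau\|_2 .
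\end{equation}
If no set is good for $\xi$, this follows from \eqref{eq:A}. So assume that some set is good; then $\tau$ is bounded. Write $f_\tau(x)=e(\xi\cdot x)h(x)$, so that $h$ has spectrum in $\tau-\xi$, and let $h^*$ be given by Lemma \ref{lem:constant} for that set.

Let $Q$ be good and $\omega,\omega'\in Q$. For $\zeta\in\tau-\xi$ we have $|\zeta\cdot(Z(\omega)-Z(\omega'))|\le d\eta$. Therefore
\[
|h(x-Z(\omega))-h(x-Z(\omega'))|\le d\eta\,h^*(x-Z(\omega')).
\]
Integrating in $\omega$ against $g\,e(-\xi\cdot Z)$ gives
\[
\big|\EE_Q[g\,f_\tau(x-Z)]\big|\le\big|\EE_Q[g\,e(-\xi\cdot Z)]\big|\,|h(x-Z(\omega'))|+d\eta\,\EE_Q[g]\,h^*(x-Z(\omega')).
\]
We average this over $\omega'\in Q$. On the sets of $\QQ(\xi)$ that are not good we use the triangle inequality. Summing over $\QQ(\xi)$, we arrive at the pointwise bound
\begin{equation}\label{eq:pointwise}
|T_gf_\tau|\le T_{g_1}|h|+d\eta\,T_{g_2}h^* .
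\end{equation}
Here $g_1=|\EE_Q[g\,e(-\xi\cdot Z)]|$ and $g_2=\EE_Q[g]$ on each good $Q$, while $g_1=g$ and $g_2=0$ elsewhere.

Jensen's inequality gives $\EE g_2^2\le1$. Since $\|\xi\|_\Omega>1/4$, Lemma \ref{lem:gain} applies to every $Q\in\QQ(\xi)$, and so
\[
\EE g_1^2\le1-\kappa\sum_{Q\text{ good}}\EE[g^2\mathbf 1_Q]=1-\kappa\gamma(\xi).
\]
Now convolve \eqref{eq:pointwise} with the positive kernel $\Phi$, and apply \eqref{eq:A} to the pairs $(g_1,|h|)$ and $(g_2,h^*)$. Since $\|h\|_2=\|f_\tau\|_2$, this proves \eqref{eq:onexi}.

For $a,b\in[0,1]$ we have $(1-a+b)^2\le1-a+3b$. Squaring \eqref{eq:onexi} and averaging over $\xi\in\tau\cap E$ with weight $|\widehat f(\xi)|^2$ gives \eqref{eq:cell}.

\medskip
\emph{Step 3: conclusion.}
Apply Corollary \ref{cor:lp} to $u=\Phi*T_gf$, for which $u_\tau=\Phi*T_gf_\tau$. Sum \eqref{eq:cell} over $\tau$, take the expectation $\mathbf E$ and use \eqref{eq:half}. We get
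\[
\|\Phi*T_gf\|_q^2\le\eta^{-C_d\theta}\Big[A^2\Big(1-\frac\kappa4+3C_0\eta\Big)+1\Big].
\]
Take $\eta=\kappa/(24C_0)$, where we may assume $C_0\ge d$. If $c_d$ is small enough, then $\eta^{-C_d\theta}\le1+\kappa/16$. Passing to the supremum over $f$ and $g$,
\[
A^2\le\Big(1+\frac\kappa{16}\Big)\Big[\Big(1-\frac\kappa8\Big)A^2+1\Big]\le\Big(1-\frac\kappa{16}\Big)A^2+2 .
\]
Since $A$ is finite, $A^2\le32/\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By (P1) and (P2), $V(\mu)>0$. An invertible affine map with linear part $M$ preserves $\kappa$-affine perfectness. It multiplies $V(\mu)$ by $|\det M|$, and the $L^2\to L^q$ norm of convolution by $|\det M|^{-\theta}$. By John's theorem we may therefore assume that the convex hull of $\spt\mu$ lies between $B(0,1)$ and the closure of $B(0,d)$. Now apply Proposition \ref{prop:weighted} with $g=1$.
\end{proof}

\subsection{Repeated convolutions}

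Let $\varphi_\delta$ be the normalized indicator function of $B(0,\delta)$. For $1<r<\infty$, with dual exponent $r'$, the $L^r$ dimension of a compactly supported probability measure $\nu$ is
\[
D(\nu,r)=d-r'\limsup_{\delta\to0}\frac{\log\|\nu*\varphi_\delta\|_r}{\log(1/\delta)} .
\]
The next standard deduction shows that the measures in our theorems are flattening, at an exponential rate.

\begin{corollary}\label{cor:dim}
Let $\mu$ be $L^p$-improving. For each $1<r<\infty$ there is $t=t(\mu,r)<1$ such that
\[
d-D(\mu*\nu,r)\le t\,\big(d-D(\nu,r)\big)
\]
for all compactly supported probability measures $\nu$. Moreover, there is $C$ such that, with $t=t(\mu,2)$,
\[
\int_{|\xi|\le R}|\widehat\mu(\xi)|^{2n}\,d\xi\le CR^{\,dt^n}\qquad\text{for all }R\ge1,\ n\in\mathbb N .
\]
\end{corollary}

\begin{proof}
Interpolating with the trivial $L^1$ and $L^\infty$ bounds, we see that convolution with $\mu$ maps $L^p$ to $L^r$ for some $p\in(1,r)$. Put $t=r'/p'$. By H\"older's inequality, every probability density $F$ satisfies $\|\mu*F\|_r\le C\|F\|_p\le C\|F\|_r^t$, where we may take $C\ge1$. The choice $F=\nu*\varphi_\delta$ gives the first claim. For $r=2$, iteration gives $\|\mu^{*n}*\varphi_\delta\|_2\le C^{1/(1-t)}\|\varphi_\delta\|_2^{t^n}$. The second claim follows from Plancherel, with $\delta=1/(10R)$.
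\end{proof}

\section{Classes of affinely perfect measures}\label{sec:classes}

\subsection{Self-affine measures}

Let $(\psi_i)_{i\in I}$ be finitely many invertible affine contractions of $\R^k$, with attractor $X$ and coding map $\pi\colon I^{\mathbb N}\to X$. For a finite word $w=i_1\cdots i_n$, let $[w]$ be its cylinder and $\psi_w=\psi_{i_1}\circ\dots\circ\psi_{i_n}$. We consider probability measures $\PP$ on $I^{\mathbb N}$ such that, for some $p_*>0$,
\begin{equation}\label{eq:nonnull}
\PP[wi]\ge p_*\,\PP[w]\qquad\text{for all words }w\text{ and all }i\in I .
\end{equation}
Bernoulli measures with positive weights satisfy \eqref{eq:nonnull}, as do Gibbs measures of H\"older potentials.

\begin{proposition}\label{prop:affine}
Let $\PP$ satisfy \eqref{eq:nonnull}, and let $\Pi\colon\R^k\to\R^d$ be a polynomial map such that $\Pi(X)$ is not contained in a hyperplane. Then the law of $Z=\Pi\circ\pi$ under $\PP$ is affinely perfect.
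\end{proposition}

\begin{proof}
Let $\QQ_n$ be the partition into cylinders of length $n$. Then (P1) is clear.

Let $\mathcal V$ be the space of real polynomials on $\R^k$ of degree at most $\deg\Pi$. Consider the seminorm $\langle p\rangle=\diam p(X)$ on $\mathcal V$, and let $\mathcal N$ be its null space. The map $p\mapsto p\circ\psi_i$ is a linear bijection of $\mathcal V$. It sends $\mathcal N$ into $\mathcal N$, because $\psi_i(X)\subset X$, and hence onto $\mathcal N$. So it induces a bijection of the finite-dimensional normed space $\mathcal V/\mathcal N$, and there is $c_1>0$ with
\[
\langle p\circ\psi_i\rangle\ge c_1\langle p\rangle\qquad(p\in\mathcal V,\ i\in I).
\]

The measures $\PP'$ that satisfy \eqref{eq:nonnull} with the given $p_*$ form a weakly compact set, and each has full support. The variance $\Var_{\PP'}(p\circ\pi)$ is thus continuous and positive on the product of this set with the unit sphere of $\mathcal V/\mathcal N$. Hence there is $c_2>0$ such that $\Var_{\PP'}(p\circ\pi)\ge c_2\langle p\rangle^2$ for all such $\PP'$ and all $p\in\mathcal V$.

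Given $\xi$ and $w$, put $p=\xi\cdot(\Pi\circ\psi_w)\in\mathcal V$. Then $\|\xi\|_{[w]}=\langle p\rangle$. Conditionally on $[wi]$, the law of the remaining letters again satisfies \eqref{eq:nonnull}. Therefore
\[
\Var(\xi\cdot Z\mid[wi])\ge c_2\langle p\circ\psi_i\rangle^2\ge c_1^2c_2\,\|\xi\|_{[w]}^2 ,
\]
which is (P2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:affine}]
A self-affine measure is the image of a Bernoulli measure under $\pi$, and its image under $\Pi$ has support $\Pi(X)$. If this set is not in a hyperplane, apply Proposition \ref{prop:affine} and Theorem \ref{thm:main}. The converse follows from \eqref{eq:oberlin}.
\end{proof}

\subsection{Doubling and friendly measures}

We use the nested cubes of \cite[Theorem 2.1]{KRS}. Every closed set $X\subset\R^d$ has nested Borel partitions $\mathcal D_k$, $k\in\mathbb Z$, such that each $Q\in\mathcal D_k$ has a point $x_Q\in X$ with
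\[
X\cap B(x_Q,7^{-k}/3)\subset Q\subset B(x_Q,2\cdot7^{-k}).
\]

\begin{proposition}\label{prop:friendly}
Let $\mu$ be a Radon measure and $B_0=B(x_0,r_0)$, with $x_0\in\spt\mu$. Suppose that, inside $B(x_0,100r_0)$, the measure $\mu$ is doubling, decaying and null on hyperplanes. Then
\[
\|\mu_{B_0}*f\|_q\le CV(\mu_{B_0})^{1/q-1/2}\|f\|_2 ,
\]
where $C$ and $q>2$ depend only on $d$ and on the doubling and decay constants.
\end{proposition}

\begin{proof}
Let $X=\spt\mu$ and $Z(x)=x$, and write $\|\xi\|_B$ for the width of $B\cap X$. All constants below depend only on the stated data, and all balls lie in $B(x_0,100r_0)$.

Suppose that $Y\subset B$ and $\mu(Y)\ge c\mu(B)$. For any $a\in\R$, the function $\ell(x)=\xi\cdot x-a$ satisfies $\sup_{B\cap X}|\ell|\ge\|\xi\|_B/2$. Apply \eqref{eq:decaying} with $C\varepsilon^\alpha=c/2$. It shows that $|\ell|\ge\varepsilon\|\xi\|_B/2$ on at least half of the mass of $Y$. Hence
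\begin{equation}\label{eq:remez}
\Var(\xi\cdot Z\mid Y)\ge c'\|\xi\|_B^2 .
\end{equation}

Choose $k$ with $7^{-k}\le r_0<7^{1-k}$. There are $O_d(1)$ cubes $Q_0\in\mathcal D_k$ that meet $B_0$, and they lie in $B^*=B(x_0,5r_0)$. Fix one of them. Let $Q\in\mathcal D_j$ be a subcube of $Q_0$, let $Q'\in\mathcal D_{j+1}$ be a subcube of $Q$, and put $B=B(x_Q,2\cdot7^{-j})$. By doubling, $\mu(Q')\ge c\mu(B)$. Since $\|\xi\|_B\ge\|\xi\|_Q$, inequality \eqref{eq:remez} gives (P2). Condition (P1) holds because hyperplanes are null. So the normalized restriction $\mu_{Q_0}$ is $\kappa$-affinely perfect, with $\kappa$ depending only on the data.

By doubling again, $\mu(Q_0)$, $\mu(B_0)$ and $\mu(B^*)$ are comparable. Applying \eqref{eq:remez} to $Q_0\subset B^*$, we see that in every direction the width of $\spt\mu_{Q_0}$ is at least a constant times that of $\spt\mu_{B_0}$. The widths of a convex body $H$ determine $H-H$, and $|H|\le|H-H|\le C_d|H|$. Hence $V(\mu_{Q_0})\ge cV(\mu_{B_0})$. Finally $\mu_{B_0}\le C\sum_{Q_0}\mu_{Q_0}$, and the claim follows from Theorem \ref{thm:main}.
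\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:doubling}]
Proposition \ref{prop:friendly} gives (2)$\Rightarrow$(3), as well as the statement on friendly measures. The implication (3)$\Rightarrow$(1) is \eqref{eq:oberlin}.

Assume (1). Let $H$ be the convex hull of $\spt\mu_B$, let $\ell$ be affine with $\sup_H|\ell|=1$, and let $\varepsilon\le1/2$. We claim that $K=H\cap\{|\ell|\le\varepsilon\}$ satisfies $|K|\le C_d\varepsilon|H|$. By John's theorem, it is enough to check this when $H$ lies between the closed balls of radii $1$ and $d$ about the origin. If $K$ is non-empty, then $\ell$ oscillates by at least $1/2$ on $H$. So $|\nabla\ell|\ge1/(4d)$, and the claim follows. If $K$ has empty interior then $\mu_B(K)=0$; otherwise (1) gives $\mu_B(K)\le C(C_d\varepsilon)^\alpha$. This proves (2).
\end{proof}

\section{Applications to sumsets and spectra}\label{sec:apps}

We close with two consequences that use the absence of any loss in the scale. Both are routine once $L^p$-improvement is known. The first concerns the Lebesgue measure of sumsets.

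\begin{corollary}
Let $X\subset\R^d$ be a self-affine set that is not contained in a hyperplane. There are $c>0$ and $\beta<1$ such that $|X+E|\ge c|E|^\beta$ for every compact $E\subset\R^d$.
\end{corollary}

\begin{proof}
Let $\mu$ be a self-affine measure with support $X$, and let $q>2$ be given by Theorem \ref{thm:affine}. Since $\mu*\mathbf 1_E$ vanishes outside $X+E$,
\[
|E|=\int_{X+E}\mu*\mathbf 1_E\le C|E|^{1/2}|X+E|^{1/q'} .
\]
Take $\beta=q'/2$.
\end{proof}

The second concerns the $L^p$ spectrum of a singular measure, which was studied by Sarnak \cite{Sa} and by Sidorov and Solomyak \cite{SS} for Cantor measures and Bernoulli convolutions.

\begin{corollary}
Let $\mu$ be a self-affine measure on $\R^d$ that is not carried by a hyperplane, and let $1<p<\infty$. The spectrum of $Tf=\mu*f$ on $L^p(\mathbb T^d)$ is the closure of $\widehat\mu(\mathbb Z^d)$.
\end{corollary}

\begin{proof}
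The closure is contained in the spectrum because characters are eigenfunctions. For the converse, by duality we may assume $p\le2$. Since $\mu$ has compact support, Theorem \ref{thm:affine} shows that $T$ maps $L^2(\mathbb T^d)$ to $L^q(\mathbb T^d)$ for some $q>2$. Interpolating with $L^1$ and iterating, we find $n$ such that $T^n$ maps $L^p$ to $L^2$.

Let $z$ lie outside the closure of $\widehat\mu(\mathbb Z^d)$. Then $z-T$ is invertible on $L^2$, and $z\ne0$ because $T$ is not onto $L^2$. In the identity
\[
(z-T)^{-1}=\sum_{j=0}^{n-1}z^{-j-1}T^j+z^{-n}(z-T)^{-1}T^n ,
\]
the last term maps $L^p$ into $L^2\subset L^p$. So the right-hand side is a bounded inverse of $z-T$ on $L^p$.
\end{proof}

\end{document}
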